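# Learning finitely generated subgroups of finite-rank groups: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Jain, Khoussainov, Li, Melnikov, Seidel and Stephan showed that the subgroup of ℚ coded by a limit-computable Martin-Löf random sequence has a presentation in which its nontrivial finitely generated subgroups are recursively enumerable and behaviourally correctly learnable. We replace their hypothesis by a necessary and sufficient condition, valid for all torsion-free abelian groups of finite rank. In rank one, the same presentation can have a co-r.e. word problem. We also answer their open question: every group satisfying the condition has another presentation in which these subgroups are r.e. but not behaviourally correctly learnable. For random groups, we show that the condition is strictly weaker than limit-computability, and that the oracles permitting explanatory learning are exactly those computing the halting problem.

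## 1. Introduction

### Definitions

Let $K$ be the halting problem and $W_e$ the $e$-th r.e. set. Let $V$ be the free abelian group on $v_0,v_1,\dots$. A *presentation* of an abelian group $G$ is an epimorphism $\beta:V\to G$, or equivalently a generating sequence as in [1]. We identify integer sequences that differ by trailing zeros. The *word problem* of $\beta$ is $\ker\beta$. A group is *recursively presented* if it has a presentation with r.e. kernel. For $F\le G$, put $F_\beta=\beta^{-1}(F)$.

Throughout, $G$ is torsion-free abelian of finite rank $d\ge1$. A *lattice* is a finitely generated subgroup of $G$ of rank $d$. For $d=1$, the lattices are exactly the nontrivial finitely generated subgroups. Fix a lattice $L$ and identify
$$L=\mathbb Z^d\le G\le\mathbb Q^d,$$
with standard basis $u_0,\dots,u_{d-1}$. Put $\mathcal F_\beta=\{F_\beta:F\text{ a lattice}\}$. Call $\beta$ *admissible* if every member of $\mathcal F_\beta$ is r.e.

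A *text* for a set lists exactly its elements, with repetitions and pauses $\#$ allowed. A computable learner reads longer and longer initial segments of a text and outputs r.e. indices. It learns a class if the relevant condition below holds on every text for every member of the class.

- **Ex:** the indices converge to one correct index.
- **Bc:** almost all indices are correct.
- **Bc$^k$:** almost all indices describe sets differing from the target in at most $k$ elements. Thus Bc$^0$ is Bc.
- **Bc$^*$:** almost all indices describe finite variants of the target.

The suffix $[A]$ gives the learner the oracle $A$. Its hypotheses remain ordinary r.e. indices.

For a binary sequence $R=1^{n_0}0\,1^{n_1}0\cdots$, let $G_R=\langle p_i^{-n_i}:i\in\mathbb N\rangle$, where $p_0<p_1<\cdots$ are the primes.

### Previous results

To my knowledge, the best known results are those of Gao et al. [1]. For Martin-Löf random $R\le_T K$, they proved the following.

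- $G_R$ has a presentation with co-r.e. word problem.
- By a separate construction, $G_R$ has an admissible presentation $\beta$ for which $\mathcal F_\beta$ is Bc-learnable.
- For admissible $\beta$, the class $\mathcal F_\beta$ is never Ex-learnable. It is Ex$[K]$-learnable if the word problem is $K$-computable.

They asked whether $G_R$ has an admissible presentation for which $\mathcal F_\beta$ is not Bc-learnable. Later work of Belanger et al. [2] separates learning criteria over r.e. equivalence relations. There the families of sets can be chosen for the purpose, whereas here the group prescribes the family.

### New results

Write $\mathbb Z(p^h)$ for the cyclic group of order $p^h$ if $h<\infty$, and for the Prüfer group if $h=\infty$.

**Theorem A.** *The following are equivalent.*

1. *$G/L$ is recursively presented.*
2. *There is a partial $K$-computable function $\psi$ on pairs $(p,j)$, with $p$ prime and $1\le j\le d$, such that*
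$$G/L\cong\bigoplus_{(p,j)\in\operatorname{dom}\psi}\mathbb Z\big(p^{|W_{\psi(p,j)}|}\big).$$
3. *$G$ has an admissible presentation.*
4. *$G$ has an admissible presentation $\beta$ for which $\mathcal F_\beta$ is Bc-learnable.*
5. *$G$ has an admissible presentation $\beta$ for which $\mathcal F_\beta$ is not Bc$^k$-learnable for any $k\in\mathbb N$.*

*If $d=1$, the presentations in (4) and (5) can be chosen with co-r.e. word problem.*

No randomness is assumed. The implication (3)⇒(5) answers the question of [1] affirmatively. The next theorem shows that (5) cannot be strengthened to Bc$^*$.

**Theorem B.**

- (a) *For every admissible $\beta$, the class $\mathcal F_\beta$ is Bc$^*$-learnable and Ex$[K]$-learnable.*
- (b) *If $\mathcal F_\beta$ is Ex$[A]$-learnable, then $L_\beta\le_T A$.*
- (c) *$G$ has a presentation with Ex$[A]$-learnable $\mathcal F_\beta$ if and only if $G/L$ has a presentation whose kernel is r.e. and $A$-computable.*

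**Theorem C.** *Let $R$ be Martin-Löf random, and put $\Gamma_R=\{(i,n_i):n_i>0\}$.*

- (a) *$G_R$ satisfies the conditions of Theorem A if and only if $\Gamma_R$ is $\Sigma^0_2$.*
- (b) *This holds whenever $R\le_TK$, and also for some Martin-Löf random $R\not\le_TK$. It fails for every weakly 2-random $R$. It also fails for some Martin-Löf random $R$ for which $G_R$ has a presentation with co-r.e. word problem.*
- (c) *For every admissible presentation $\beta$ of $G_R$ and every oracle $A$, the class $\mathcal F_\beta$ is Ex$[A]$-learnable if and only if $K\le_TA$.*

### Standard facts

We use the limit lemma and the following results. Here $\mathbb Z_p$ denotes the $p$-adic integers.

**(F1)** [3] Every subgroup of $\mathbb Z(p^\infty)^d$ is a direct sum of at most $d$ groups $\mathbb Z(p^h)$. The automorphism group of $\mathbb Z(p^\infty)^d$ is $\mathrm{GL}_d(\mathbb Z_p)$. Every isomorphism between two of its subgroups extends to an automorphism. For the last statement, extend to the divisible hulls; these are direct summands with isomorphic complements.

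**(F2)** (Blum and Blum [4].) If $M$ Ex-learns $H$, with any oracle, there is a finite sequence $\gamma$ from $H\cup\{\#\}$ such that $W_{M(\gamma)}=H$ and $M(\gamma\delta)=M(\gamma)$ for all finite sequences $\delta$ from $H\cup\{\#\}$.

**(F3)** (Harrington; see [5].) There is a computable machine which, for every total computable $f$ and almost every $t$, outputs on input $f{\restriction}t$ a program agreeing with $f$ at all but finitely many arguments.

**(F4)** (Arslanov; see [6].) If an r.e. set computes a function $g$ with $W_{g(e)}\ne W_e$ for all $e$, then it computes $K$.

**(F5)** [6] A Martin-Löf random sequence lies in only finitely many members of any uniformly effectively open sequence with summable measures. There is an effectively closed class of positive measure consisting of Martin-Löf random sequences.

## 2. The invariants

**Lemma 1.** *Conditions (1) and (2) of Theorem A are equivalent.*

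*Proof.* Suppose $T=G/L\cong V/N$ with $N$ r.e. Given $p$, use $K$ to search successively for $x_1,x_2,\dots\in V$ such that
$$px_j\in N,\qquad x_j\notin N+\langle x_1,\dots,x_{j-1}\rangle .$$
The search finds a basis of $T[p]=\{t\in T:pt=0\}$, which has dimension at most $d$. Let $S_j$ be the span of the images of $x_1,\dots,x_j$. When $x_j$ is found, let $\psi(p,j)$ be an index of the r.e. set
$$\Big\{n\ge1:\ \exists y\in V\ \exists k_1,\dots,k_{j-1}\in\mathbb Z\quad x_j+\sum_{i<j}k_ix_i-p^{n-1}y\in N\Big\}.$$
This is an initial segment of the positive integers, say of size $h_j\le\infty$.

We have $h_j\ge n$ exactly when $p^{n-1}T$ meets $S_j\setminus S_{j-1}$. Hence
$$|\{j:h_j\ge n\}|=\dim\big(T[p]\cap p^{n-1}T\big).$$
The right side counts the summands $\mathbb Z(p^h)$ with $h\ge n$ in a decomposition given by (F1). So the $h_j$ are the exponents in that decomposition, and (2) follows.

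Conversely, suppose $\psi$ is given. There is a co-r.e. set $C$ of tuples $c=(p,j,e,w)$ containing exactly one tuple for each $(p,j)\in\operatorname{dom}\psi$, with $e=\psi(p,j)$, and no other tuples. To obtain it, let $w$ record a halting computation, its oracle answers, and the exact stage at which each positively answered query enters $K$. Only the negative answers cannot be checked immediately.

For every tuple $c=(p,j,e,w)$, introduce a generator $y_{c,n}$ when $W_e$ acquires its $n$-th element. Impose the relations $py_{c,1}=0$ and $py_{c,n+1}=y_{c,n}$ on the generators that appear. If $c$ is found to lie outside $C$, impose $y_{c,n}=0$ on all its generators. These r.e. sets of generators and relations present the direct sum in (2). ∎

## 3. Lifting a presentation of $G/L$

The Chinese remainder theorem is also used in [1]. Here we combine it with a change of coordinates at each prime, so that nothing needs to be assumed about the complexity of $G$ inside $\mathbb Q^d$.

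**Lemma 2.** *Let $\pi$ be a presentation of $G/L$ with r.e. kernel. Then $G$ has an admissible presentation $\alpha$ with $\alpha(v_j)=u_j$ for $j<d$ and $L_\alpha\equiv_T\ker\pi$. If $d=1$, then $\alpha:V\to\mathbb Q$ can be chosen $K$-computable.*

*Proof.* By prefixing $d$ generators, assume $\pi(v_j)=0$ for $j<d$. Put $T=G/L$ and $N=\ker\pi$. Identify the $p$-primary component of $\mathbb Q^d/L$ with $D_p=\mathbb Q_p^d/\mathbb Z_p^d$, and let $\pi_p:V\to D_p$ be the $p$-component of $\pi$. Its kernel
$$N_p=\{x:mx\in N\text{ for some }m\text{ prime to }p\}$$
is r.e., uniformly in $p$.

*Step 1: each $N_p$ is decidable, though not necessarily uniformly.* Fix representatives in $V$ of the finitely many nonzero elements of $T[p]$. Then $x\notin N_p$ if and only if some multiple of $x$ is congruent modulo $N_p$ to one of these representatives. So the complement of $N_p$ is r.e.

*Step 2: there is a homomorphism $\lambda_p:V\to D_p$ with kernel $N_p$, computable uniformly from $p$ and $N_p$.* Let $\lambda_p(v_i)$ be the first element of $D_p$ for which $\lambda_p$ and $\pi_p$ have the same kernel on $\langle v_0,\dots,v_i\rangle$.

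Such an element exists. By induction and (F1), there is an automorphism $g$ of $D_p$ with $\lambda_p=g\pi_p$ on the earlier generators, and then $g\pi_p(v_i)$ qualifies. A candidate can be tested using $N_p$: find $p^k$ annihilating both maps on $v_0,\dots,v_i$, and compare the kernels on combinations with coefficients in $[0,p^k)$.

By Step 1, each $\lambda_p$ is computable. By (F1), there is $g_p\in\mathrm{GL}_d(\mathbb Z_p)$ with $\pi_p=g_p\lambda_p$.

*Step 3: definition of $\alpha$.* Let $\ell_{p,i}\in\mathbb Z[1/p]^d\cap[0,1)^d$ represent $\lambda_p(v_i)$. Put $\alpha(v_j)=u_j$ for $j<d$. For $i\ge d$, choose $\alpha(v_i)$ in the coset $\pi(v_i)$ so that
$$\alpha(v_i)\equiv g_p\ell_{p,i}\pmod{p^i\mathbb Z_p^d}\qquad\text{for all primes }p\le i. \tag{3.1}$$
This is possible because any representative of the coset differs from $g_p\ell_{p,i}$ by an element of $\mathbb Z_p^d$. The Chinese remainder theorem then supplies a correction in $L$.

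The image of $\alpha$ contains $L$ and maps onto $T$. Thus $\alpha$ presents $G$, and $L_\alpha=N$.

*Step 4: admissibility.* Fix a prime power $p^k$, and consider the homomorphism
$$x\longmapsto g_p^{-1}\alpha(x)+p^k\mathbb Z_p^d$$
from $V$ to the computable group $\mathbb Q_p^d/p^k\mathbb Z_p^d\cong(\mathbb Z[1/p]/p^k\mathbb Z)^d$. By (3.1), it sends $v_i$ to the class of $\ell_{p,i}$ for almost all $i$. Hence it is computable. The set $(p^kL)_\alpha$ is the intersection of its kernel with $N$, so is r.e.

Taking finite intersections, $(aL)_\alpha$ is r.e. for every $a\ge1$. Every lattice is a finite union of cosets of some $aL$. So $\alpha$ is admissible.

*Step 5: rank one.* Isomorphic subgroups of $\mathbb Z(p^\infty)$ are equal. So if $d=1$, the map $\lambda=\sum_p\lambda_p$ has image $T$ and kernel $N$. It is $K$-computable: the $\lambda_p$ are uniformly $K$-computable, and only primes dividing the order of $x+N$ contribute to $\lambda(x)$. Replace $\pi$ by $\lambda$ and take every $g_p=1$. Then $K$ can carry out Step 3. ∎

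## 4. Making the word problem co-r.e.

The next lemma is a form of the inequality-preserving argument of [1]. It allows the coset prescribed for a generator to depend on all earlier generators.

**Lemma 3.** *Let $c$ be a total $K$-computable map from finite sequences in $\mathbb Q^d$ of length at least $d$ to $\mathbb Q^d$. There is a sequence $b$ with*
$$b_j=u_j\quad(j<d),\qquad b_i\in c(b{\restriction}i)+i!L\quad(i\ge d), \tag{4.1}$$
*such that the homomorphism $v_i\mapsto b_i$ has co-r.e. kernel.*

*Proof.* Write $c=\lim_s c_s$ with $c_s$ uniformly computable. Let $m(\sigma)$ be the least stage from which $c_s(\sigma)$ is constant. Let $m_s(\sigma)$ be the least $r\le s$ with $c_r(\sigma)=\dots=c_s(\sigma)$. For $s\ge m(\sigma)$, we have $c_s(\sigma)=c(\sigma)$ and $m_s(\sigma)=m(\sigma)$.

Use the maximum norm and a fixed computable enumeration of $\mathbb Q^d$. For $i\ge d$, let $b_i$ be the first vector in $c(b{\restriction}i)+i!L$ satisfying
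$$\|b_i\|>\Big(\max_{d\le k\le i}m(b{\restriction}k)\Big)\sum_{j<i}\|b_j\|.$$
Define uniformly computable sequences $b^s$ in the same way from $c_s$ and $m_s$.

Let $x=\sum_{j\le i}x_jv_j$ with $x_i\ne0$, and let $s\ge\max_j|x_j|$. If $m(b{\restriction}k)\le s$ whenever $d\le k\le i$, induction gives $b^s_j=b_j$ for all $j\le i$. Otherwise $\|b_i\|>s\sum_{j<i}\|b_j\|$, so $\sum_jx_jb_j\ne0$. The first case holds for all large $s$. Therefore
$$\sum_jx_jb_j\neq0\iff\exists s\ge\max_j|x_j|\ \ \Big(\sum_jx_jb_j^s\ne0\Big),$$
and the right side is an r.e. condition. ∎

## 5. Inserting computable sets into a presentation

One construction will produce both the learnable and the unlearnable presentation. For each $n\ge2$, it inserts a computable set that first becomes visible modulo $n!$. This set may depend on an approximation to an index for the remaining information modulo $n!$.

Let $Y$ be free abelian on generators $z_{n,m,j}$, where $n\ge2$, $m\in\mathbb N$ and $j<d$. Those with first index $n$ form *column $n$*. Put $V^+=V\oplus Y$. List its basis computably as $f_0,f_1,\dots$, so that $f_j=v_j$ for $j<d$ and every member of column $n$ has position at least $n$. This list identifies $V^+$ with $V$, so we may use $V^+$ as the domain of presentations.

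Regard $W_e$ as a subset of $V^+$, and identify sets $X\subseteq\mathbb N$ with their characteristic functions. Put
$$w^X_{n,m,j}=z_{n,m,j}-(n-1)!\,X(m)\,v_j,$$
$$\Lambda(n,e,X)=\big\langle W_e\cup\{w^X_{n,m,j}:m\in\mathbb N,\ j<d\}\big\rangle .$$

A *rule* is a total $K$-computable functional $\Xi$ assigning a set $\Xi(n,\varepsilon)\subseteq\mathbb N$ to each $n\ge2$ and $\varepsilon\in\mathbb N^{\mathbb N}$, such that $\Xi(n,\varepsilon)$ is computable whenever $\varepsilon$ is eventually constant.

**Proposition 4.** *Let $\alpha$ be admissible with $\alpha(v_j)=u_j$ for $j<d$, and let $\Xi$ be a rule. There are an admissible presentation $\beta:V^+\to G$ and eventually constant sequences $\varepsilon^n$, with limits $e_n$, such that the sets $X_n=\Xi(n,\varepsilon^n)$ satisfy the following for all $n\ge2$.*

- (P1) $\beta(v_j)=u_j$ *for $j<d$, and* $L_\beta=L_\alpha\oplus Y$.
- (P2) $\beta(z_{n,m,j})\equiv(n-1)!\,X_n(m)\,u_j\pmod{n!L}$.
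- (P3) $(n!L)_\beta=\Lambda(n,e_n,X_n)$.

*If $\alpha$ is $K$-computable, then $\ker\beta$ can be made co-r.e.*

*Proof.* Let $V_n$ be the span of the basis elements of $V^+$ outside column $n$. By recursion on $n\ge2$, we attach a set $X^\sigma$ to every sequence $\sigma$ of $n$ vectors in $\mathbb Q^d$.

Define a homomorphism $\theta^\sigma:V_n\to\mathbb Q^d/n!L$ as follows. Send $f_i$ to $\sigma_i$ for $i<n$. On the remaining basis elements, put
$$v_i\mapsto\alpha(v_i),\qquad z_{k,m,j}\mapsto\begin{cases}(k-1)!\,X^{\sigma\restriction k}(m)\,u_j&k<n,\\0&k>n.\end{cases}$$
Let $\varepsilon^\sigma_t$ be the least $e\le t$ such that $W_e$ and $\ker\theta^\sigma$ agree on the first $t$ elements of $V^+$. If there is no such $e$, let it be $t$. Put $X^\sigma=\Xi(n,\varepsilon^\sigma)$.

All these objects are uniformly computable from $\alpha$ and $K$. If $\ker\theta^\sigma$ is r.e., then $\varepsilon^\sigma$ converges to its least index.

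For $\sigma$ of length $i\ge d$, define
$$c(\sigma)=\begin{cases}\alpha(v_k)&\text{if }f_i=v_k,\\(n-1)!\,X^{\sigma\restriction n}(m)\,u_j&\text{if }f_i=z_{n,m,j}.\end{cases}$$
The second case makes sense because $n\le i$. Choose $b$ satisfying (4.1), using Lemma 3 if $\alpha$ is $K$-computable. Put $\beta(f_i)=b_i$ and $\varepsilon^n=\varepsilon^{b\restriction n}$, so that $X_n=X^{b\restriction n}$.

Modulo $L$, the map $\beta$ agrees with $\alpha$ on $V$ and vanishes on $Y$. Its image contains $L$. So $\beta$ presents $G$ and satisfies (P1). Since $n!$ divides $i!$ for $i\ge n$, (P2) holds. Since $n!$ also divides $(k-1)!$ for $k>n$, the map $\theta^{b\restriction n}$ is the reduction of $\beta|_{V_n}$ modulo $n!L$. Its kernel is therefore
$$E_n=V_n\cap(n!L)_\beta .$$

We prove by induction that $E_n$ is r.e. and $X_n$ is computable. Suppose $X_k$ is computable for $2\le k<n$. Define $\eta:V_n\to V$ by sending each of the finitely many $f_i$ with $i<n$ to an $\alpha$-preimage of $b_i$. On the remaining basis elements, put
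$$v_i\mapsto v_i,\qquad z_{k,m,j}\mapsto\begin{cases}(k-1)!\,X_k(m)\,v_j&k<n,\\0&k>n.\end{cases}$$
Then $\eta$ is computable, and $E_n=\eta^{-1}((n!L)_\alpha)$ is r.e. Hence $\varepsilon^n$ converges to an index $e_n$ of $E_n$. Because $\Xi$ is a rule, $X_n$ is computable.

By (P2), every $w^{X_n}_{n,m,j}$ lies in $(n!L)_\beta$. Subtracting a suitable combination of these elements moves any member of $(n!L)_\beta$ into $E_n$. This proves (P3). Thus every $(n!L)_\beta$ is r.e., and $\beta$ is admissible. ∎

## 6. Proof of Theorem A

For any admissible $\beta$, fix preimages of $u_0,\dots,u_{d-1}$ and let $U$ be their span. Write $N=L_\beta$, so that $N=U\oplus\ker\beta$. For a target lattice $F$, put $J=F_\beta\cap U$. Then
$$F_\beta\cap N=J+\ker\beta,$$
and $F_\beta$ meets only finitely many cosets of $N$.

Membership in finitely generated subgroups of $V$ is uniformly decidable. A computable learner therefore finds a finite generating list for $J$ in the limit: it keeps each datum from $U$ that is not generated by those already kept.

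**Lemma 5.** *Let $\beta$ be admissible. Suppose an $A$-computable learner converges, on every text for every $F_\beta\in\mathcal F_\beta$, to an index of a set $W$ with $\ker\beta\subseteq W\subseteq F_\beta$. Then $\mathcal F_\beta$ is Bc$[A]$-learnable and Ex$[A\oplus N]$-learnable.*

*Proof.* The group $F_\beta$ is generated by $W$, by $J$, and by one of its elements from each $N$-coset that it meets.

For Bc-learning, conjecture the subgroup generated by the current guess for $W$ and all data seen. For Ex-learning, use only the current guess for $W$, the current list for $J$, and the first datum in each $N$-coset. With oracle $N$ this selection is effective, and it stabilises. ∎

Lemma 1 gives (1)⇔(2). Both (4) and (5) imply (3). Also (3) implies (1), because $G/L\cong V/L_\beta$.

Now assume (1), and take $\alpha$ from Lemma 2. We apply Proposition 4 with two different rules. When $d=1$, the map $\alpha$ is $K$-computable, so both resulting presentations have co-r.e. word problem.

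### A learnable presentation

We use the familiar device of coding an index into the data (compare [4, 5]). With $\langle t,e\rangle$ denoting a computable pairing function, take the rule
$$\Xi(n,\varepsilon)=\{\langle t,\varepsilon_t\rangle:t=0\text{ or }\varepsilon_t\ne\varepsilon_{t-1}\}.$$
Let $\beta$ be the resulting presentation. Each $X_n$ is finite, and its pair with largest first coordinate has second coordinate $e_n$.

On a text for $F_\beta$, a learner finds in the limit the least $n\ge1$ with $n!L\subseteq F$. It does so by watching for the elements $n!v_j$, $j<d$. If $n=1$, it outputs a fixed index of $L_\beta$.

If $n\ge2$, then $(n-1)!u_j\notin F$ for some $j$. Hence (P2) gives
$$m\in X_n\iff z_{n,m,j}-(n-1)!v_j\in F_\beta\ \text{ for all }j<d.$$
The learner therefore finds the finite set $X_n$, and with it $e_n$, in the limit. By (P3), it converges to an index of $(n!L)_\beta$.

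Lemma 5 now shows that
$$\mathcal F_\beta\text{ is Bc-learnable and Ex}[L_\beta]\text{-learnable}. \tag{6.1}$$
This proves (4).

### An unlearnable presentation

We adapt the classical diagonalisation against Bc-learning of all computable functions (see [5]). Let $M_2,M_3,\dots$ list all partial computable learners. Let $y_0,y_1,\dots$ computably list every element of $V^+$ infinitely often. Write $W_{e,t}$ for the finite part of $W_e$ enumerated in $t$ steps.

Given $n,e,X$, define a text $T^X_{n,e}$ for $\Lambda(n,e,X)$. Its term at position $t$ is $y_t$ if
$$y_t\in\big\langle W_{e,t}\cup\{w^X_{n,m,j}:m<t,\ j<d\}\big\rangle,$$
and is $\#$ otherwise. Its first $t$ terms are computable from $n$, $e$ and $\tau=X{\restriction}t$. Denote them by $T_{n,e}[\tau]$. The sets of binary strings
$$Q_{n,e}=\{\tau: M_n(T_{n,e}[\tau])\text{ is an index of a set containing }z_{n,|\tau|,0}\}$$
are uniformly r.e.

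For an r.e. set $Q$ of strings, given by an index, and a string $\tau$, define an infinite extension $D(Q,\tau)$ of $\tau$ as follows. Enumerate $Q$ until a string $\tau0^k$ with $k\ge0$ appears. Replace $\tau$ by $\tau0^k1$ and repeat. If a search never ends, continue the current string with zeros forever.

The sequence $X=D(Q,\tau)$ is uniformly $K$-computable. It is also computable, since either all searches succeed or it is eventually zero. In both cases, infinitely many $t$ satisfy
$$X{\restriction}t\in Q\iff X(t)=1. \tag{6.2}$$
Indeed, each successful search gives a position where both sides are true. After an unsuccessful search, both sides are always false.

Define $X=\Xi(n,\varepsilon)$ by recursion on $t$. Let $r\le t$ be least with $\varepsilon_r=\dots=\varepsilon_t$, and put
$$X(t)=D(Q_{n,\varepsilon_t},X{\restriction}r)(t).$$
If $\varepsilon$ is eventually equal to $e$, then $X=D(Q_{n,e},X{\restriction}r)$ for some $r$. Thus $\Xi$ is a rule. Let $\beta$ be the resulting presentation. Then (6.2) holds infinitely often for $X_n$ and $Q_{n,e_n}$.

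Suppose $M_n$ Bc-learns $(n!L)_\beta$. By (P3), $T^{X_n}_{n,e_n}$ is a text for this set. By (P2), the set contains $z_{n,t,0}$ exactly when $X_n(t)=0$. So for almost all $t$,
$$X_n{\restriction}t\in Q_{n,e_n}\iff X_n(t)=0.$$
This contradicts (6.2). Hence $\mathcal F_\beta$ is not Bc-learnable.

Finally, boundedly many errors can be corrected. Suppose $W$ differs from an infinite subgroup $H$ in at most $k$ elements. Then
$$H=\{x:\text{there are at least }2k+1\text{ elements }y\text{ with }y\in W\text{ and }x+y\in W\}.$$
Indeed, for $x\in H$ there are infinitely many such $y$. For $x\notin H$, each such $y$ has $y\in W\setminus H$ or $x+y\in W\setminus H$, so there are at most $2k$.

An index of the displayed set is computable from an index of $W$. A Bc$^k$-learner for $\mathcal F_\beta$ would therefore yield a Bc-learner. This proves (5) and completes the proof of Theorem A. ∎

**Remark.** The assertion about co-r.e. word problems fails in every rank $d\ge2$. There are continuum many groups $G$ between $L$ and $\mathbb Q^d$ with $G/L\cong\mathbb Z(p^\infty)$, and all satisfy (1). Since $\mathrm{GL}_d(\mathbb Q)$ is countable, they have continuum many isomorphism types. Only countably many types have a presentation with co-r.e. word problem.

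## 7. Proof of Theorem B

We keep the notation $N,U,J$ of Section 6.

**(a)** For Ex$[K]$-learning, consider the following conditions on an index $e$:

- $W_e$ is a subgroup of $N$;
- $W_e\cap U\subseteq J$;
- every element of the text that lies in $N$ belongs to $W_e$.

Any index of $F_\beta\cap N$ satisfies them. Once the guess for $J$ is correct, each violation has a finite witness verifiable with $K$. So a $K$-computable learner converges to the least $e$ satisfying all three.

The third condition gives $\ker\beta\subseteq W_e$. If $x\in W_e$, choose $u\in U$ with $x-u\in\ker\beta$. Then $u\in W_e\cap U\subseteq J$, so $x\in F_\beta$. Since $N\le_TK$, Lemma 5 gives Ex$[K]$-learnability.

For Bc$^*$-learning, fix a computable enumeration $x_0,x_1,\dots$ of $N$. Put $f(t)=1$ if $x_t\in F_\beta$, and $f(t)=0$ otherwise. The function $f$ is computable: search for $u\in U$ with $x_t-u\in F_\beta$, and test whether $u\in J$.

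At stage $s$, the learner imitates this procedure for $t<s$, using its data and its current guess for $J$. It stops at the first $t$ for which the data supply no $u$. Once the guess for $J$ is correct, it obtains true initial segments of $f$ whose lengths tend to infinity.

It feeds these segments to the machine of (F3). If that machine outputs the program $\varphi$, put $C=\{x_t:\varphi(t)=1\}$. At almost all stages, $C$ is a finite variant of $F_\beta\cap N$. The learner conjectures $\bigcup_y(y+C)$, where $y$ ranges over the finitely many data seen. Eventually the data meet every coset of $F_\beta\cap N$ in $F_\beta$. So almost all conjectures are finite variants of $F_\beta$.

**(b)** We refine the locking-sequence argument of [1]. Let $M$ be an Ex$[A]$-learner, and take $\gamma$ from (F2) for the target $N$. For each $x\in V$, the set $N+\mathbb Zx$ belongs to $\mathcal F_\beta$ and contains $N$. Hence
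$$x\notin N\iff M(\gamma\delta)\ne M(\gamma)\text{ for some finite sequence }\delta\text{ from }N+\mathbb Zx.$$
The right side is r.e. in $A$. Since $N$ is r.e., we get $N\le_TA$.

**(c)** Necessity follows from (b). For sufficiency, apply Lemma 2 to the given presentation $\pi$ of $G/L$, and take the learnable presentation $\beta$ of Section 6. By (P1), $L_\beta\equiv_T\ker\pi\le_TA$. Now use (6.1). ∎

## 8. Proof of Theorem C

Take $L=\mathbb Z$, so that $G_R/L\cong\bigoplus_i\mathbb Z(p_i^{n_i})$. All $n_i$ are finite, and $S=\{i:n_i>0\}$ is infinite.

**(a)** The oracle $K$ computes the size of a finite r.e. set from its index. So a function $\psi$ as in Theorem A(2) yields a $K$-enumeration of $\Gamma_R$. Conversely, given such an enumeration, wait for a pair $(i,n)$ and let $\psi(p_i,1)$ be an index of an $n$-element set.

**(b)** If $R\le_TK$, then $\Gamma_R$ is $K$-computable.

If $\Gamma_R$ is $\Sigma^0_2$, so is $S$. Consider the sequences with infinitely many zeros whose $i$-th block of ones is nonempty for every $i\in S$. They form a null $\Pi^0_2$ class containing $R$. Thus $R$ is not weakly 2-random.

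For the two examples, we adapt the idea of indifferent sets, due to Figueira, Miller and Nies [7], to block lengths.

*Claim. There are a $K$-computable $x\in\mathbb N^{\mathbb N}$ and a $K$-computable sequence $i_0<i_1<\cdots$ with the following property. Whenever $y$ agrees with $x$ outside $\{i_k:k\in\mathbb N\}$ and every $y_{i_k}$ lies in $\{0,1,2\}$, the sequence $B(y)=1^{y_0}0\,1^{y_1}0\cdots$ is Martin-Löf random.*

Give $\mathbb N^{\mathbb N}$ the product measure $\mu$ in which the value $a$ has probability $2^{-a-1}$. The map $B$ is computable and measure preserving. By (F5), there is an effectively closed $C_0\subseteq\mathbb N^{\mathbb N}$ of positive measure whose image consists of Martin-Löf random sequences.

Write $y[i{:=}a]$ for $y$ with coordinate $i$ replaced by $a$. For effectively closed $C$, the class
$$C[i]=\{y\in C:y[i{:=}a]\in C\text{ for }a=0,1,2\}$$
is effectively closed, uniformly in $i$ and an index of $C$.

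If $\mu(C)>0$, then $\mu(C[i])>0$ for all large $i$. To see this, put $\delta=\mu(C)/16$, and choose a set $Z$ depending on finitely many coordinates with $\mu(C\triangle Z)<\delta$. By independence,
$$\mu\{y:y[i{:=}a]\in Z\setminus C\}\le2^{a+1}\delta.$$
For large $i$, changing coordinate $i$ preserves $Z$. Hence
$$\mu(C[i])\ge\mu(C\cap Z)-14\delta\ge\mu(C)-15\delta>0.$$

The oracle $K$ uniformly computes the measures of effectively closed classes to any precision. It can therefore find $i_0<i_1<\cdots$ and strings $\tau_k$ of length $i_k+1$ such that every class
$$C_{k+1}=C_k[i_k]\cap\{y:y\text{ extends }\tau_k\}$$
has positive measure. The $\tau_k$ are nested. Their union $x$ is $K$-computable and, by closedness, lies in every $C_k$.

Changing coordinate $i_k$ of a member of $C_{k+1}$ to $0$, $1$ or $2$ gives a member of $C_k$. Making changes from right to left, we see that every permitted finite modification of $x$ lies in $C_0$. By closedness, every permitted infinite modification does too. This proves the claim.

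For the first example, put $y_{i_k}=1$ if $k\in K'$, and $y_{i_k}=0$ otherwise. Here $K'$ is the jump of $K$. For $R=B(y)$, the set $\Gamma_R$ is $\Sigma^0_2$. But $K'\le_TR\oplus K$, so $R\not\le_TK$.

For the second example, put $y_{i_k}=2$ if $k\in K'$, and $y_{i_k}=1$ otherwise. For $R=B(y)$,
$$k\notin K'\iff(i_k,1)\in\Gamma_R,$$
so $\Gamma_R$ is not $\Sigma^0_2$. However, $\{(i,n):n\le y_i\}$ is $\Sigma^0_2$, so $G_R$ has a $K$-computable enumeration $g_1,g_2,\dots$. Lemma 3, with $c(\sigma)=g_{|\sigma|}$, gives a presentation of $G_R$ with co-r.e. word problem.

**(c)** By Theorem B(a) and (b), it suffices to show that the r.e. set $N=\mathbb Z_\beta$ computes $K$. We use a variant of Kučera's argument that random sets compute fixed-point-free functions (see [6]).

We have $i\in S$ exactly when some $x\notin N$ satisfies $p_ix\in N$. So $S$ is r.e. in $N$. Hence $N$ computes a function $g$ such that $W_{g(e)}$ is a subset of $S$ with exactly $e+1$ elements.

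Let $O_e$ be empty until $e+1$ distinct numbers have appeared in $W_e$. Then let it consist of the sequences whose $i$-th block is completed and nonempty for each of those numbers $i$. The classes $O_e$ are uniformly effectively open, and $O_e$ has measure at most $2^{-e-1}$.

If $W_e=W_{g(e)}$, then $R\in O_e$. By (F5), this happens for only finitely many $e$. Changing $g$ at those arguments gives an $N$-computable fixed-point-free function. By (F4), $K\le_TN$. ∎
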